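\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LLb}{\mathbf{L}}
\newcommand{\LLub}{\underline{\mathbf{L}}}
\newcommand{\rt}{\mathbf{0}}

\begin{document}

\title[Rokhlin properties and staircases]{Rokhlin properties of the Cantor fan and the Lelek fan via staircase maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Malicki's theorem that the homeomorphism groups of the Cantor fan and of the Lelek fan have comeager conjugacy classes, whose elements have no Li--Yorke pairs. The proof handles both fans at once and uses no Fra\"iss\'e theory. It rests on the observation that pseudo-orbits of monotone staircase maps cannot cross. We also give a brief proof of Malicki's characterization of the strong Rokhlin property by weak minimal amalgamation, and remove its absorption hypothesis.
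\end{abstract}

\maketitle

\section{Introduction}

This paper concerns compact metric spaces $X$ on which almost all homeomorphisms, in the sense of Baire category, have the same dynamics. A closed subgroup of $\Homeo(X)$ has the \emph{Rokhlin property} if one of its conjugacy classes is dense, and the \emph{strong Rokhlin property} if one of them is comeager. Members of the comeager class are called \emph{generic}.

The model case is the Cantor space. Its homeomorphism group has the Rokhlin property by Glasner--Weiss \cite{GlWe}, and the strong Rokhlin property by Kechris--Rosendal \cite{KeRo}. Akin--Glasner--Weiss \cite{AkGlWe} constructed the generic homeomorphism, and Bernardes--Darji \cite{BeDa} showed that it has no Li--Yorke pairs. Among continua, the strong Rokhlin property was established by Hjorth \cite{Hj} for the increasing homeomorphisms of the arc, and by Iyer \cite{Iy} for the degree one homeomorphisms of the universal Knaster continuum. Barto\v{s}ov\'a--Kwiatkowska \cite{BaKw} obtained the Rokhlin property for the Lelek fan.

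Recently, Malicki \cite{Ma} characterized both properties in terms of finite digraphs on open covers of $X$. He used the characterization to prove that the Cantor fan and the Lelek fan have generic homeomorphisms, and he showed that these have no Li--Yorke pairs. His argument presents the fans as Fra\"iss\'e limits in the sense of Barto\v{s}--Bice--Vignati \cite{BaBiVi}. It then verifies an amalgamation property in a succession of categories of digraphs, and glues local amalgams by means of Kwiatkowska's amalgamation theorem for spirals \cite{Kw}. The Lelek fan requires further auxiliary categories.

We prove the results on fans (Theorems \ref{th:Fans} and \ref{th:LY}) directly. Every homeomorphism of a fan can be perturbed so that it moves points along the legs almost like a \emph{staircase}: a monotone map that is constant near each point of a fine grid, and sends the grid into itself. An orbit of a grid point is a barrier that pseudo-orbits cannot pass. Consequently, for any two homeomorphisms near the perturbation, each leg can be matched monotonically with an initial part of another leg so that matched points have close orbits for all time. The family of \emph{all} such matchings is automatically invariant, so no choices have to be made compatible. A finite net in this family produces an approximate conjugacy close to the identity, and this is what Rosendal's criterion for a comeager orbit asks for. The same barriers exclude Li--Yorke pairs.

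Several ingredients are borrowed. Rosendal's criterion is also the starting point of \cite{Ma}. The digraphs in Lemma \ref{le:Walks} are a variant of the spirals and dumbbells of \cite{AkGlWe,BeDa,Kw}, and Lemma \ref{le:Realize} adapts \cite[Theorem 2.1]{BeDa} to fans. Lemma \ref{le:Unique} is the uniqueness theorem for the Lelek fan \cite{BuOv,Ch}, in the form given by Dijkstra--van Mill \cite{DiMi}; we include its short proof. Flattening a map near a finite net is a familiar device in work on generic shadowing in dimension one (see \cite{Me} for that subject), and the relation between shadowing and the strong Rokhlin property for actions on the Cantor space was developed by Doucha \cite{Do}. Apart from textbook facts, we use without proof only Rosendal's criterion and, for the statement on entropy, a theorem of Blanchard--Glasner--Kolyada--Maass.

Section 2 fixes terminology. Section 3 proves the general characterization from \cite{Ma}, with one hypothesis fewer; the later sections do not depend on it. Section 4 treats staircases. In Section 5 we apply them first to the arc, recovering Hjorth's theorem, and then to the two fans.

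\section{Basic notions}

\subsection{Homeomorphism groups}
Let $(X,d)$ be a compact metric space, and let $G\leq\Homeo(X)$ be closed. We write $d$ also for the supremum metric on maps, which is right-invariant on $G$, and we put $\omega_f(\delta)=\sup\{d(f(x),f(y)):d(x,y)\leq\delta\}$.

Sets $W_0,W_1\subseteq G$ are \emph{$\epsilon$-linked} if there are $g,h_0,h_1\in G$ with
\[
h_0gh_0^{-1}\in W_0,\qquad h_1gh_1^{-1}\in W_1,\qquad d(h_0,h_1)<\epsilon .
\]
Equivalently, $hW_0h^{-1}$ meets $W_1$ for some $h\in G$ with $d(h,\Id)<\epsilon$. They are \emph{linked} if this holds for some $\epsilon$. The first part of the next proposition is the usual consequence of the Baire category theorem. The second is Rosendal's criterion \cite[Proposition 3.2]{BeMeTs} for the conjugation action.

\begin{proposition}\label{pr:Criterion}
The group $G$ has a dense conjugacy class iff any two non-empty open subsets of $G$ are linked. In that case, $G$ has a comeager conjugacy class iff
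\begin{itemize}
\item[(R)] for every $\epsilon>0$, every non-empty open $U\subseteq G$ contains a non-empty open $U'$ such that any two non-empty open subsets of $U'$ are $\epsilon$-linked.
\end{itemize}
\end{proposition}

Points $x,y$ form a \emph{Li--Yorke pair} for $f$ if $d(f^n(x),f^n(y))$ has lower limit $0$ and a positive upper limit as $n\to+\infty$.

\subsection{Monotone maps and digraphs}
Let $\MM$ be the set of continuous non-decreasing surjections of $[0,1]$. The group $\Homeo_+([0,1])$ of increasing homeomorphisms is dense in $\MM$.

A \emph{digraph} is a finite set with a binary relation $\to$. If $u\to v$, then $v$ is a \emph{successor} of $u$, and $u$ is a \emph{predecessor} of $v$. A \emph{walk} is a sequence with $v_n\to v_{n+1}$ for all $n$. Walks are indexed by $\ZZ$ unless we say otherwise.

\section{Conjugacy classes and amalgamation}

We recall the setting of \cite{Ma}. Let $G\leq\Homeo(X)$ be closed. Fix minimal finite open covers $K_n$ of $X$, each refining the previous one, with $\mesh(K_n)\to0$. For $g\in G$ and $m\leq n$, put
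\[
g_{m,n}=\{(p,q)\in K_m\times K_n: g[q]\subseteq p\}.
\]
A relation in $K_m\times K_n$ is \emph{co-surjective} if every $q\in K_n$ is related to some $p\in K_m$. For fixed $g$ and $m$, this is true of $g_{m,n}$ when $n$ is large. Let $\LLb$ be a family of co-surjective relations of the form $g_{m,n}$ that contains every $\Id_{m,n}$. Let $G_\LLb$ be the set of those $g\in G$ for which every co-surjective $g_{m,n}$ is in $\LLb$.

An \emph{$\LLb$-digraph} is a cover $K_m$ together with a relation of the form
\[
A=\{(p,p')\in K_m\times K_m:\exists q\in K_n\ (g[q]\subseteq p \text{ and } q\subseteq p')\},\qquad g_{m,n}\in\LLb .
\]
We write $K_A$ for $K_m$, and call the sets $p\times p'$, $(p,p')\in A$, the \emph{boxes} of $A$. Let $[A]$ be the set of $f\in G$ whose graph $\{(f(x),x):x\in X\}$ is covered by these boxes. A \emph{morphism} $B\to A$ is a relation $g_{m,n}\in\LLb$, where $K_A=K_m$ and $K_B=K_n$, such that $g\times g$ maps each box of $B$ into a box of $A$. We say that $g$ \emph{induces} it. These are the objects and the morphisms of the paracategory $\LLub$ of \cite{Ma}.

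We call $\LLub$ \emph{directed} if for all $A_0,A_1$ there are $D$ and morphisms $D\to A_0$, $D\to A_1$. It has \emph{weak minimal amalgamation} if every $A$ admits a morphism $B\to A$ with the following property: for all morphisms $C_i\to B$, $i=0,1$, there are $D$ and morphisms $D\to C_i$ such that the two composite relations in $K_A\times K_D$ have co-surjective intersection.

For $f\in G$, let $A_n(f)=\{(p,p')\in K_n\times K_n:p\cap f[p']\neq\emptyset\}$.

\begin{lemma}\label{le:Boxes}
Let $A,B$ be $\LLb$-digraphs.
\begin{enumerate}
\item The set $[A]$ is non-empty and open. If $g$ induces $B\to A$, then $g[B]g^{-1}\subseteq[A]$.
\item If $f\in G_\LLb$, then $A_n(f)$ is an $\LLb$-digraph, $f\in[A_n(f)]$, and $\diam[A_n(f)]\to0$.
\item If $f,g\in G_\LLb$ and $gfg^{-1}\in[A]$, then $g$ induces $A_n(f)\to A$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The homeomorphism used to define $A$ lies in $[A]$. Graphs are compact and boxes are open, so $[A]$ is open. Finally, $g\times g$ maps the graph of $f$ onto that of $gfg^{-1}$.

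(2) For large $k$, each non-empty set $p'\cap f^{-1}[p]$, $p,p'\in K_n$, contains a member of $K_k$, so $f_{n,k}$ defines $A_n(f)$. Clearly $f\in[A_n(f)]$, and every element of $[A_n(f)]$ is within $\mesh(K_n)+\omega_f(\mesh(K_n))$ of $f$.

(3) The preimages under $g\times g$ of the boxes of $A$ form an open cover of the graph of $f$. By compactness, each sufficiently small set meeting this graph lies in one of them.
\end{proof}

The following is \cite[Theorems 4.2 and 4.4]{Ma}, where the second part assumes in addition that $\LLb$ is weakly absorbing. We follow the same route, but conjugate open sets in place of absorbing morphisms.

\begin{theorem}\label{th:Amalgamation}
Suppose that $G_\LLb$ is dense in $G$. Then the Rokhlin property of $G$ is equivalent to directedness of $\LLub$, and the strong Rokhlin property is equivalent to directedness together with weak minimal amalgamation.
\end{theorem}

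\begin{proof}
By Lemma \ref{le:Boxes}(2), each non-empty open set contains some $[A]$. Morphisms $D\to A_i$, $i=0,1$, show that $[A_0]$ and $[A_1]$ are linked. Conversely, suppose that $h_ifh_i^{-1}\in[A_i]$. This is an open condition, so we may take $f,h_0,h_1\in G_\LLb$, and then $h_i$ induces $A_n(f)\to A_i$ for large $n$. This proves the first claim. It remains to show that weak minimal amalgamation is equivalent to (R).

Assume weak minimal amalgamation. Given $U$ and $\epsilon$, choose $A$ with $[A]\subseteq U$ and $\mesh(K_A)<\epsilon$. Let $g$ induce a morphism $B\to A$ as in the definition, and put $U'=g[B]g^{-1}$. For non-empty open $W_0,W_1\subseteq U'$, Lemma \ref{le:Boxes}(2) and (3) give morphisms $C_i\to B$, induced by $\Id$, with $g[C_i]g^{-1}\subseteq W_i$. Let $h_i$ induce the amalgamating morphisms $D\to C_i$. Each member of $K_D$ is sent by $gh_0$ and $gh_1$ into a common member of $K_A$, so $d(gh_0,gh_1)<\epsilon$. Since $gh_i$ conjugates $[D]$ into $W_i$, the sets $W_0,W_1$ are $\epsilon$-linked.

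Assume (R). Given $A$, let $3\epsilon$ be a Lebesgue number of $K_A$, and take $U'\subseteq[A]$ as in (R). Choose $B\to A$, induced by $\Id$, with $[B]\subseteq U'$ and $\mesh(K_B)<\epsilon$. Suppose that $g_i$ induces $C_i\to B$. The sets $g_i[C_i]g_i^{-1}\subseteq U'$ are $\epsilon$-linked, so there are $f,h_0,h_1$ with
\[
h_ifh_i^{-1}\in[C_i],\qquad d(g_0h_0,g_1h_1)<\epsilon .
\]
Again we may take them in $G_\LLb$, so that $h_i$ induces $D\to C_i$ for some $D=A_n(f)$. Given $r\in K_D$, choose $q_i\in K_B$ related to $r$ by the composite $D\to C_i\to B$. Then $q_i\supseteq g_ih_i[r]$, whence $\diam(q_0\cup q_1)<3\epsilon$. A member of $K_A$ containing $q_0\cup q_1$ is related to $r$ by both composites.
\end{proof}

\section{Staircases and their pseudo-orbits}

Whenever an integer $N\geq2$ is given, we put
\[
\eta=\frac1{3N},\qquad q_*=1-\frac1N,\qquad Q=\Big\{0,\frac1N,\dots,q_*\Big\}.
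\]
The \emph{band} of $q\in Q$ is $[q-\eta,q+\eta]\cap[0,1]$. An \emph{$N$-staircase} is a map $T\in\MM$ that is constant on each band, and satisfies $T[Q]\subseteq Q$ and $T(q_*)=q_*$. In particular, every $N$-staircase vanishes on $[0,\eta]$.

\begin{lemma}\label{le:Approx}
For every $S\in\Homeo_+([0,1])$ and $N\geq 2$, there is an $N$-staircase $T$ with $d(S,T)\leq1/N+2\omega_S(1/N)$.
\end{lemma}

\begin{proof}
For $q\in Q\setminus\{q_*\}$, let $T(q)$ be $S(q)$ rounded down to $Q$. Put $T(q_*)=q_*$ and $T(1)=1$, and make $T$ constant on the bands and affine on the remaining intervals. On $Q\cup\{1\}$ the error is at most $1/N+\omega_S(1/N)$, and monotonicity gives the bound elsewhere.
\end{proof}

A \emph{pseudo-orbit} of a sequence $(T_n)$ of $N$-staircases, indexed by $\ZZ$ or by a final segment of $\ZZ$, is a sequence $(t_n)$ in $[0,1]$ whose \emph{errors} $|t_{n+1}-T_n(t_n)|$ are all smaller than $\eta$. For $q\in Q$, we then have
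\begin{equation}\label{eq:Barrier}
\begin{aligned}
t_n\leq q+\eta\ &\Longrightarrow\ t_{n+1}<T_n(q)+\eta,\\
t_n\geq q-\eta\ &\Longrightarrow\ t_{n+1}>T_n(q)-\eta .
\end{aligned}
\end{equation}
Since $T_n(q)\in Q$, these implications can be iterated.

\begin{lemma}\label{le:Barrier}
Let $(s_n)$ and $(t_n)$ be pseudo-orbits of the same sequence of $N$-staircases.
\begin{enumerate}
\item There are no $m,n$ with $s_n>t_n+1/N$ and $t_m>s_m+1/N$.
\item If all errors are at most some $\eta'<\eta$, and $\liminf_{n\to+\infty}|s_n-t_n|=0$, then $|s_n-t_n|\leq1/N$ for all large $n$.
\item If $t_0=1$, then $t_n\geq q_*-\eta$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s_n>t_n+1/N$. Choose $q_n\in Q\cap[t_n,s_n]$, and put $q_{k+1}=T_k(q_k)$ for $k\geq n$. By \eqref{eq:Barrier},
\[
t_k\leq q_k+\eta\quad\text{and}\quad s_k\geq q_k-\eta\qquad\text{for all }k\geq n .
\]
Thus $t_k-s_k\leq2\eta<1/N$ for $k\geq n$, and (1) follows by symmetry.

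In (2) we may also suppose that $s_n>t_n+1/N$ for some $n$. The displayed inequalities now hold with $\eta'$ in place of $\eta$. At a time $k\geq n$ with $|s_k-t_k|<\eta-\eta'$, both points therefore lie in the band of $q_k$. By \eqref{eq:Barrier}, they share a band at all later times.

For (3), apply \eqref{eq:Barrier} with $q=q_*$. The second implication settles $n\geq0$. If $t_n\leq q_*+\eta$ for some $n<0$, then the first one gives $t_0<q_*+\eta<1$.
\end{proof}

The \emph{completed graph} of a non-decreasing $\theta:[0,1]\to[0,1]$ with $\theta(0)=0$ is the set $\{(s,t):\theta(s-)\leq t\leq\theta(s+)\}$, where $\theta(0-)=0$ and $\theta(1+)=\theta(1)$. It is an arc from $(0,0)$ to $(1,\theta(1))$, parametrized by $s+t$, along which both coordinates are non-decreasing. We call such arcs \emph{monotone}.

\begin{lemma}\label{le:Match}
Let $a_n,b_n:[0,1]\to[0,1]$, $n\in\ZZ$, be continuous and non-decreasing, with $a_n(0)=b_n(0)=0$ and $b_n(1)\geq q_*-\eta$. Suppose that all the sequences $(a_n(s))_n$ and $(b_n(t))_n$ are pseudo-orbits of one sequence of $N$-staircases. Let $\Lambda$ be the completed graph of
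\[
\theta(s)=\min\{t\in[0,1]:a_n(s)\leq b_n(t)+2/N\text{ for all }n\}.
\]
Then $|a_n(s)-b_n(t)|\leq2/N$ for all $(s,t)\in\Lambda$ and $n\in\ZZ$. If $a_n(1)=1$ for all $n$, this remains true when $\Lambda$ is prolonged vertically to $(1,1)$.
\end{lemma}

\begin{proof}
The set defining $\theta(s)$ is closed and contains $1$. Clearly $\theta$ is non-decreasing and $\theta(0)=0$. The inequalities $a_n(s)\leq b_n(t)+2/N$ hold at $(s,\theta(s-))$ by continuity, and hence at all points above it.

Suppose that $b_m(t)>a_m(s)+2/N$ for some $(s,t)\in\Lambda$. Then $t>0$, and the inequality persists at a point $(s',t')$ with $t'<t$ and $s'>s$ (or $s'=s$, if $s=1$). As $t'<\theta(s')$, there is $n$ with $a_n(s')>b_n(t')+2/N$. This contradicts Lemma \ref{le:Barrier}(1). For the last claim, note that $b_n(t)\leq1=a_n(1)$.
\end{proof}

\section{Applications}

\subsection{The arc}
The case of the arc is not needed for the fans, but it shows the method in its simplest form.

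\begin{theorem}[Hjorth]
The group $G=\Homeo_+([0,1])$ has the strong Rokhlin property.
\end{theorem}

\begin{proof}
Let $f_0,f_1\in G$, and suppose that $f_0\times f_1$ preserves a monotone arc from $(0,0)$ to $(1,1)$ on which $|s-t|<\epsilon$. Parametrize it injectively by $(\alpha_0,\alpha_1)\in\MM^2$. Then $f_i\alpha_i=\alpha_ig$, $i=0,1$, for some $g\in G$. If $h_i\in G$ tends to $\alpha_i$, then $d(h_igh_i^{-1},f_i)=d(h_ig,f_ih_i)$ tends to $0$. Hence any neighborhoods of $f_0$ and $f_1$ are $\epsilon$-linked.

The union of the bottom and right sides of the square is always preserved, so $G$ has a dense conjugacy class. Given $U$ and $\epsilon$, Lemma \ref{le:Approx} provides $N>2/\epsilon$ and an $N$-staircase $T$ such that the non-empty open set $U'=\{f\in G:d(f,T)<\eta\}$ lies in $U$. For $f_0,f_1\in U'$, apply Lemma \ref{le:Match} to $a_n=f_0^n$ and $b_n=f_1^n$. The definition of $\theta$ gives $\theta f_0=f_1\theta$, so $f_0\times f_1$ preserves the prolonged arc $\Lambda$. This verifies (R).
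\end{proof}

\subsection{The Cantor fan and the Lelek fan}
For a Cantor set $\Delta\subseteq[0,1]$ and an upper semicontinuous $\varphi:\Delta\to[0,1]$, consider the compact set
\[
X=\{(tk,t):k\in\Delta,\ 0\leq t\leq\varphi(k)\}\subseteq[0,1]^2 .
\]
It is the region $\{(k,t):0\leq t\leq\varphi(k)\}$ with $\Delta\times\{0\}$ collapsed to the \emph{root} $\rt=(0,0)$. Its \emph{ends} are the points with $t=\varphi(k)>0$. For $\varphi\equiv1$ we get the Cantor fan $C$. We call $\varphi$ a \emph{Lelek function} if the points $(k,\varphi(k))$ with $\varphi(k)>0$ are dense in the region. The Lelek fan $L$ is a non-degenerate subcontinuum of $C$ with a dense set of ends. It is thus given by a Lelek function, once $\Delta$ is replaced by the closure of $\{\varphi>0\}$.

From now on, $X$ is $C$ or $L$, and $G=\Homeo(X)$. We use the maximum norm on the plane, so $\|x\|$ is the height of $x\in X$, and we write $x\approx_a y$ for $\|x-y\|\leq a$. Let $E$ be the closure of the set of ends. Thus $E=\Delta\times\{1\}$ for $C$, and $E=L$ for $L$. In both cases $E$ is $G$-invariant and has no isolated points. Each $f\in G$ fixes the only branch point $\rt$, and maps the unique arc $[\rt,x]$ onto $[\rt,f(x)]$. So for every $x\in X$ there is $S\in\Homeo_+([0,1])$ with
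\begin{equation}\label{eq:Leg}
f(tx)=S(t)f(x),\qquad t\in[0,1].
\end{equation}

A \emph{wedge} is the part of $X$ given by a non-empty clopen subset of $\Delta$, its \emph{base}. Its \emph{height} is the largest norm of its points; this is positive, and attained at an end. A \emph{splitting} $(X_v)_{v\in V}$ is a finite family of wedges whose bases partition $\Delta$. Its \emph{relative height} is the continuous function $\tau:X\to[0,1]$ that on $X_v$ equals $\|x\|$ divided by the height of $X_v$.

The next three lemmas contain all that we need about the geometry of the fans. The first one is known; see \cite[Chapter 6]{DiMi}.

\begin{lemma}\label{le:Unique}
Let $\varphi,\psi$ be Lelek functions on Cantor sets $A,B$, and let $\epsilon>0$. There are a homeomorphism $h:A\to B$ and a continuous $c:A\to(0,\infty)$ such that $\psi\circ h=c\varphi$ and $|\log c-\log(\max\psi/\max\varphi)|<\epsilon$.
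\end{lemma}

\begin{proof}
For non-empty clopen sets, put $\rho(A',B')=\log(\max_{B'}\psi/\max_{A'}\varphi)$. Given $\delta>0$ and a clopen partition $A_1,\dots,A_m$ of $A$, we find a clopen partition $B_1,\dots,B_m$ of $B$ with $|\rho(A_j,B_j)-\rho(A,B)|<\delta$. Rescale so that both maxima are $1$, and let $\varphi$ attain its maximum on $A_1$. The values of $\psi$ are dense in $[0,1]$, so there are distinct points $b_j$ with $\psi(b_1)=1$ and $\psi(b_j)$ as close to $\max_{A_j}\varphi$ as we wish. By upper semicontinuity, we can take for $B_j$, $j>1$, a small clopen neighborhood of $b_j$, and for $B_1$ the rest.

Repeat this inside each pair $(A_j,B_j)$, and so on, exchanging the two sides at each step. At step $n\geq1$, use $\delta=2^{-n-1}\epsilon$ and prescribe partitions of mesh below $1/n$. The resulting pairs of partitions determine a homeomorphism $h$. The values of $\rho$ define locally constant functions on $A$ that converge uniformly; call the limit $\log c$. The maxima of an upper semicontinuous function over neighborhoods shrinking to a point converge to its value there, so $\psi\circ h=c\varphi$.
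\end{proof}

\begin{lemma}\label{le:Realize}
Let $V$ be a digraph in which every vertex has a successor and a predecessor, and let $T_{uv}\in\MM$ for $u\to v$. Let $(X_v)_{v\in V}$, $(X'_v)_{v\in V}$ be splittings with relative heights $\tau,\tau'$, and let $\epsilon>0$. There is $g\in G$ such that for all $u\in V$ and $x\in X_u$, some successor $v$ of $u$ satisfies
\[
g(x)\in X'_v,\qquad|\tau'(g(x))-T_{uv}(\tau(x))|<\epsilon .
\]
\end{lemma}

\begin{proof}
We may assume that each $T_{uv}$ is a homeomorphism. A wedge can be cut into any finite number of wedges of almost the same height, by separating distinct ends near a highest point. Cut in this way each $X_u$ into wedges $Y_{uv}$, and each $X'_v$ into wedges $Y'_{uv}$, indexed by the arrows $u\to v$. Use $T_{uv}\circ\tau$ as the second coordinate on $Y_{uv}$, and $\tau'$ on $Y'_{uv}$. These two wedges are then given by functions that are both identically $1$, or are both Lelek functions with maxima as close to $1$ as we wish. Trivially in the first case, and by Lemma \ref{le:Unique} in the second, there is a homeomorphism $Y_{uv}\to Y'_{uv}$ of the form $(k,t)\mapsto(h(k),c(k)t)$ with $|c-1|<\epsilon$. Let $g$ be the union of these maps.
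\end{proof}

\begin{lemma}\label{le:Cut}
For every $\delta>0$ there is $\delta'>0$ with the following property. If $(x_v)_{v\in V}$ is a finite $\delta'$-dense family in $E$, possibly with repetitions, then there is a splitting $(X_v)_{v\in V}$ such that
\begin{equation}\label{eq:Thin}
x\approx_\delta\tau(x)x_v\qquad\text{for all }v\in V,\ x\in X_v .
\end{equation}
\end{lemma}

\begin{proof}
Call $\{(Hk,H):k\in B\}$ the \emph{lid} of a wedge with base $B$ and height $H$. Every $x\in X_v$ is $\tau(x)$ times a point of the lid of $X_v$, so it suffices to place this lid within $\delta$ of $x_v$.

Start with a splitting whose bases have diameter below $\delta/2$, and choose a highest point in each of its wedges. Let $\delta'<\delta/2$ be less than half of the distance between any two of the chosen points. Given $(x_v)$, we can label the chosen points as $e_v$, with distinct indices $v$, so that $e_v\approx_{\delta/2}x_v$. For each remaining $v$, choose an end $e_v\approx_{\delta/2}x_v$, keeping all the $e_v$ distinct. By upper semicontinuity, the lid of a thin enough wedge containing $e_v$ is within $\delta/2$ of $e_v$. Take such wedges $X_v$ for the remaining indices, with disjoint bases and containing none of the highest points chosen first. Removing their bases from those of the initial wedges does not change the heights of the latter, and yields the required splitting.
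\end{proof}

Now we turn matchings of legs into approximate conjugacies. A \emph{matching} is a path $\gamma=(\gamma_0,\gamma_1):[0,1]\to X^2$ in which each $\gamma_i$ runs from $\rt$ to a point of $E$ without turning back; that is, $\gamma_i(t)=\alpha_i^\gamma(t)\gamma_i(1)$ with $\alpha_i^\gamma\in\MM$ and $\gamma_i(1)\in E$. It is an \emph{$\epsilon$-matching} for $f_0,f_1\in G$ if
\[
f_0^n(\gamma_0(t))\approx_\epsilon f_1^n(\gamma_1(t))\qquad\text{for all }n\in\ZZ,\ t\in[0,1].
\]
We say that $f_0,f_1$ are \emph{$\epsilon$-matched} if for every $x\in E$ and $i\in\{0,1\}$ there is such a $\gamma$ with $\gamma_i(1)=x$. No continuity or equivariance in $x$ is required.

\begin{proposition}\label{pr:Linked}
If $f_0,f_1\in G$ are $\epsilon$-matched, then any neighborhoods of $f_0$ and $f_1$ are $2\epsilon$-linked.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of $\epsilon$-matchings for which $\|\gamma_0(t)\|+\|\gamma_1(t)\|$ is linear in $t$. Every $\epsilon$-matching has the form $\gamma\circ T$, where $T\in\MM$ and $\gamma$ is the unique element of $\Gamma$ with the same image. The map $F=f_0\times f_1$ permutes the $\epsilon$-matchings. Hence there is a permutation $\gamma\mapsto\gamma^+$ of $\Gamma$ such that $F\circ\gamma=\gamma^+\circ T$ for some $T\in\MM$ depending on $\gamma$.

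Fix $\delta>0$, and put $\omega=\max(\omega_{f_0},\omega_{f_1})$. The elements of $\Gamma$ are $2$-Lipschitz, so $\Gamma$ is totally bounded. Choose a finite $\delta$-dense $V\subseteq\Gamma$, so large that Lemma \ref{le:Cut} applies to both families $(\gamma_i(1))_{\gamma\in V}$. We obtain splittings $(X^i_\gamma)_{\gamma\in V}$, $i=0,1$, satisfying \eqref{eq:Thin}. Fix also an arbitrary splitting $(X_\gamma)_{\gamma\in V}$, with relative height $\tau$. Apply Lemma \ref{le:Realize} to $(X_\gamma)$ and $(X^i_\gamma)$, with loops as the only arrows, and with the maps $\alpha_i^\gamma$. This gives $h_i\in G$ such that
\[
h_i(x)\approx_{2\delta}\gamma_i(\tau(x))\qquad\text{for }x\in X_\gamma .
\]
In particular, $d(h_0,h_1)\leq\epsilon+4\delta$.

For $\beta,\gamma\in V$, put $\beta\to\gamma$ if $F\circ\beta$ is within $\delta+\omega(\delta)$ of $\gamma\circ T_{\beta\gamma}$ for some $T_{\beta\gamma}\in\MM$, which we fix. Every $\beta$ has a successor, namely an element of $V$ within $\delta$ of $\beta^+$. Every $\gamma$ has a predecessor, namely an element of $V$ within $\delta$ of the $\zeta\in\Gamma$ with $\zeta^+=\gamma$. Let $g$ be given by Lemma \ref{le:Realize} for this digraph, with error $\delta$, and with $(X_\gamma)$ on both sides. For $x\in X_\beta$ and a suitable successor $\gamma$ of $\beta$,
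\begin{align*}
h_i(g(x))&\approx_{2\delta}\gamma_i(\tau(g(x)))\approx_{2\delta}\gamma_i(T_{\beta\gamma}(\tau(x)))\\
&\approx_{\delta+\omega(\delta)}f_i(\beta_i(\tau(x)))\approx_{\omega(2\delta)}f_i(h_i(x)).
\end{align*}
Thus $d(h_igh_i^{-1},f_i)\leq5\delta+2\omega(2\delta)$, and it remains to take $\delta$ small.
\end{proof}

Our next aim is to find open sets in which any two homeomorphisms are matched. For a finite set $P$ and maps $\sigma_-,\sigma_+:P\to P$, let $V(\sigma_-,\sigma_+)\subseteq P\times\{-,0,+\}$ be the digraph whose vertices and arrows are those occurring in the walks
\[
w^p:\quad\cdots\to(\sigma_-^2p,-)\to(\sigma_-p,-)\to(p,0)\to(\sigma_+p,+)\to(\sigma_+^2p,+)\to\cdots,
\]
where $p\in P$, and $(p,0)$ is visited at time $0$.

\begin{lemma}\label{le:Walks}
The only walk visiting $(p,0)$ at time $0$ is $w^p$. Every finite walk is a segment of some $w^p$. Two walks that agree at arbitrarily large times agree at all large times.
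\end{lemma}

\begin{proof}
A vertex of sign $0$ or $+$ has a unique successor, of sign $+$, so it determines the future of a walk. Similarly, a vertex of sign $0$ or $-$ determines the past. This gives the first claim. No arrow leads from sign $-$ to sign $+$, so every finite walk is determined by one of its vertices: one of sign $0$, or else the first or the last. That vertex lies on some $w^p$, which gives the second claim. Finally, walks that meet at a vertex of sign $0$ or $+$ agree afterwards, and walks that meet arbitrarily late at vertices of sign $-$ are equal.
\end{proof}

A \emph{$\delta$-model}, $0<\delta<1$, consists of a digraph $V=V(\sigma_-,\sigma_+)$, a splitting $(X_v)_{v\in V}$ and points $x_v\in E$ satisfying \eqref{eq:Thin}, an integer $N>2/\delta$, and $N$-staircases $T_v$, $v\in V$. Let $\widetilde X_v$ be the open set $X_v\cup\{\tau<\eta\}$. We say that $f\in G$ \emph{fits} the model if for all $u\in V$ and $x\in X_u$,
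\begin{itemize}
\item[(a)] $|\tau(f(x))-T_u(\tau(x))|<\eta$,
\item[(b)] $f(x)\in\widetilde X_v$ for some successor $v$ of $u$.
\end{itemize}
The set of such $f$ is open by compactness, and non-empty by Lemma \ref{le:Realize}. Observe that (a) extends to $x\in\widetilde X_u$, because all staircases vanish on $[0,\eta]$. Also \eqref{eq:Thin} extends to $x\in\widetilde X_v$, because both of its sides lie in $[0,\eta]^2$ when $\tau(x)<\eta$. We use both facts in this extended form.

\begin{lemma}\label{le:Dense}
Let $U\subseteq G$ be non-empty and open. For every sufficiently small $\delta$, there is a $\delta$-model such that all homeomorphisms fitting it lie in $U$.
\end{lemma}

\begin{proof}
Fix $g\in U$. Choose a finite $P\subseteq E$ so dense that Lemma \ref{le:Cut} applies, and that there are $\sigma_\pm:P\to P$ with $g(p)\approx_\delta\sigma_+p$ and $g(\sigma_-p)\approx_\delta p$. For $v\in V(\sigma_-,\sigma_+)$, let $x_v$ be the first coordinate of $v$. Then $g(x_u)\approx_\delta x_v$ whenever $u\to v$. Take a splitting from Lemma \ref{le:Cut}. Write $g(tx_u)=S_u(t)g(x_u)$ as in \eqref{eq:Leg}, and use Lemma \ref{le:Approx} to choose $N>2/\delta$ and $N$-staircases $T_u$ with $d(S_u,T_u)\leq\delta$. If $f$ fits this model, $x\in X_u$, and $v$ is as in (b), then
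\begin{align*}
f(x)&\approx_\delta\tau(f(x))x_v\approx_{2\delta}S_u(\tau(x))x_v\\
&\approx_\delta S_u(\tau(x))g(x_u)=g(\tau(x)x_u)\approx_{\omega_g(\delta)}g(x).\qedhere
\end{align*}
\end{proof}

Let $f$ fit a model. A point $x$ \emph{follows} a walk $(v_n)$ under $f$ if $f^n(x)\in\widetilde X_{v_n}$ for all $n$. In this case every $y\in[\rt,x]$ follows the same walk, and by (a) the sequence $(\tau(f^n(y)))_n$ is a pseudo-orbit of $(T_{v_n})$.

\begin{lemma}\label{le:Follow}
Let $f$ fit a model.
\begin{enumerate}
\item Every point of $X$ follows some walk.
\item For every walk $(v_n)$ there is $z\in E$ such that $f^n(z)\in X_{v_n}$ and $\tau(f^n(z))\geq q_*-\eta$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x$, choose $u_n$ with $f^n(x)\in X_{u_n}$. By (a), the numbers $t_n=\tau(f^n(x))$ form a pseudo-orbit of $(T_{u_n})$. If $t_{n+1}\geq\eta$, then $t_n\geq\eta$, and $u_n\to u_{n+1}$ by (b). So $J=\{n:t_n\geq\eta\}$ is an initial segment of $\ZZ$, possibly empty or all of $\ZZ$, on which $(u_n)$ is a walk. Extend this walk to $\ZZ$ in any way. Then $x$ follows it, which proves (1).

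Now let $x$ be a highest point of $X_{(p,0)}$. Then $x\in E$ and $t_0=1$, so $t_n\geq q_*-\eta\geq\eta$ for all $n$ by Lemma \ref{le:Barrier}(3). Hence $(u_n)$ is a walk, and it must be $w^p$. This proves (2) for the walks $w^p$ and their shifts. By Lemma \ref{le:Walks}, for an arbitrary walk any finitely many of the conditions in (2) can be met. They are closed conditions on $z$, and $E$ is compact.
\end{proof}

\begin{proposition}\label{pr:Matched}
If $f_0,f_1$ fit the same $\delta$-model, then they are $3\delta$-matched.
\end{proposition}

\begin{proof}
Let $x\in E$. Choose a walk $(v_n)$ that $x$ follows under $f_0$, and let $z$ be given by Lemma \ref{le:Follow}(2) for this walk and $f_1$. The functions
\[
a_n(s)=\tau(f_0^n(sx)),\qquad b_n(t)=\tau(f_1^n(tz))
\]
satisfy the assumptions of Lemma \ref{le:Match}. For $(s,t)$ on the resulting arc $\Lambda$, and all $n$,
\[
f_0^n(sx)\approx_\delta a_n(s)x_{v_n}\approx_\delta b_n(t)x_{v_n}\approx_\delta f_1^n(tz).
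\]
If $X=C$, then $a_n(1)=1$ for all $n$, and we prolong $\Lambda$ to $(1,1)$. If $X=L$, then $E=X$. In either case, as $(s,t)$ runs along $\Lambda$, the pair $(sx,tz)$ ends in $E^2$, and so it traces a $3\delta$-matching $\gamma$ with $\gamma_0(1)=x$. The roles of $f_0$ and $f_1$ can be exchanged.
\end{proof}

\begin{theorem}\label{th:Fans}
Each of the groups $\Homeo(C)$ and $\Homeo(L)$ has a comeager conjugacy class.
\end{theorem}

\begin{proof}
As $\diam(X)\leq1$, the paths $t\mapsto(tx,tx)$ show that any two homeomorphisms are $1$-matched. By Proposition \ref{pr:Linked}, any two non-empty open sets are linked. Given $U$ and $\epsilon$, take a $\delta$-model from Lemma \ref{le:Dense} with $6\delta\leq\epsilon$, and let $U'$ be the set of homeomorphisms that fit it. By Propositions \ref{pr:Matched} and \ref{pr:Linked}, any two non-empty open subsets of $U'$ are $\epsilon$-linked. Now apply Proposition \ref{pr:Criterion}.
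\end{proof}

In view of Theorem \ref{th:Amalgamation}, weak minimal amalgamation for the two fans is now a consequence. We finish with the dynamics of their generic homeomorphisms.

\begin{theorem}\label{th:LY}
The generic homeomorphisms of $C$ and of $L$ are free of Li--Yorke pairs, and their topological entropy is zero.
\end{theorem}

\begin{proof}
Let $f$ fit a $\delta$-model, and suppose that $\liminf_{n\to+\infty}\|f^n(x)-f^n(y)\|=0$. We claim that $f^n(x)\approx_{3\delta}f^n(y)$ for all large $n$. Put $s_n=\tau(f^n(x))$ and $t_n=\tau(f^n(y))$, so that $\liminf|s_n-t_n|=0$. By compactness, the left-hand side of (a) is bounded by some $\eta'<\eta$.

If one of the two sequences ever drops below $\eta$, then it is at most $\eta'$ at all later times. So the other one also drops below $\eta$ and stays there. Both orbits eventually remain in $[0,\eta]^2$, and the claim holds.

Otherwise, both orbits stay in the union of the pairwise disjoint compact sets $X_v\cap\{\tau\geq\eta\}$. Therefore the walks followed by $x$ and $y$ agree at arbitrarily large times, and by Lemma \ref{le:Walks} they agree from some time on. Lemma \ref{le:Barrier}(2) gives $|s_n-t_n|\leq1/N<\delta$ for large $n$, and the claim follows from \eqref{eq:Thin}.

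By Lemma \ref{le:Dense}, for each $k\geq1$ the homeomorphisms that fit some $\delta$-model with $\delta<1/k$ form a dense open set. By the claim, those lying in all of these sets have no Li--Yorke pairs. This comeager set meets the comeager conjugacy class, and the absence of Li--Yorke pairs is invariant under conjugation. Finally, a homeomorphism of a compact metric space with positive topological entropy has a Li--Yorke pair \cite{BlGlKoMa}.
\end{proof}

\end{document}
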